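\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\restriction}
\newcommand{\hm}{\mathfrak{hm}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\Lip}{\mathcal Lip}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\stem}{\operatorname{stem}}
\newcommand{\id}{\operatorname{id}}
\newtheorem*{ab}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Homogeneity numbers and a large continuum]{Homogeneity numbers of continuous pair-colorings and a large continuum}
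\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E17, 03E35; Secondary: 05C55, 26A16}
\keywords{continuous coloring, homogeneity number, Lipschitz function, ccc forcing, square principle}

\begin{abstract}
Geschke, Goldstern and Kojman proved that the homogeneity number of a continuous pair-coloring on a Polish space is countable or equal to one of two cardinals, $\hm(c_{\min})$ and $\hm(c_{\max})$. They separated the two in a model with $2^{\aleph_0}=\aleph_2$, and asked whether $\aleph_1<\hm(c_{\min})<2^{\aleph_0}$ is consistent. We show that it is, and that the separation can be made at any cardinal of uncountable cofinality.

\begin{ab}
Assume $V=L$ and let $\kappa$ be a cardinal of uncountable cofinality.
\begin{enumerate}
\item There is a ccc extension with $\hm(c_{\min})=\hm(c_{\max})=\kappa$ and $2^{\aleph_0}=\kappa^+$.
\item There is a ccc extension with $\hm(c_{\min})=\kappa$ and $\hm(c_{\max})=2^{\aleph_0}=\kappa^+$.
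\end{enumerate}
\end{ab}

We also prove in ZFC that $\hm(c_{\min})$ is the number of Lipschitz real functions needed to cover $\R^2$ by graphs and their reflections. So in both models $\kappa$ such functions suffice.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem that goes back to Sierpi\'nski, the square of a set of size $\kappa^+$ is a union of $\kappa$ graphs of functions and reflections of graphs, and of no fewer. If the continuum is $\kappa^+$, one may ask how regular the functions that cover the plane can be.

For Lipschitz functions this is a question of Ramsey theory. The \emph{homogeneity number} $\hm(c)$ of a coloring $c:[X]^2\to2$ is the least size of a cover of $X$ by sets on whose pairs $c$ is constant. Geschke, Kojman, Kubi\'s and Schipperus \cite{GKKS} showed that in the Sacks model $\hm(c)\le\aleph_1<2^{\aleph_0}$ for all continuous colorings on Polish spaces. Geschke, Goldstern and Kojman \cite{GGK} then found two colorings $c_{\min}$ and $c_{\max}$ whose homogeneity numbers are the only uncountable values that occur. These satisfy
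\begin{equation}\label{zfc}
\mathfrak d\le\hm(c_{\min})\le\hm(c_{\max})\le2^{\aleph_0}\le\hm(c_{\min})^+,
\end{equation}
and $\hm:=\hm(c_{\min})$ is the number of Lipschitz functions needed to cover $(2^\om)^2$. They also built a model of $\hm(c_{\min})=\aleph_1<\hm(c_{\max})=\aleph_2$.

Both models come from countable support iterations, which cannot make the continuum larger than $\aleph_2$. The last section of \cite{GGK} asks whether $\aleph_1<\hm<2^{\aleph_0}$ is consistent. For \emph{continuous} functions in place of Lipschitz ones, Abraham and Geschke \cite{AG} obtained small coverings with an arbitrarily large continuum. Ciesielski and Pawlikowski \cite{CP} obtained small coverings by smooth functions, again with continuum $\aleph_2$. To our knowledge, no model of $\hm<2^{\aleph_0}$ with $2^{\aleph_0}>\aleph_2$ has been found before.

\subsection{The results}

\begin{thm}\label{main}
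Let $\kappa$ be an infinite cardinal such that $\kappa^{\aleph_0}=\kappa$ and $\square_\kappa$ holds. Each of the following is forced by a ccc forcing notion of size $\kappa^+$:
\begin{enumerate}
\item[(A)] $\hm(c_{\min})=\hm(c_{\max})=\kappa$ and $2^{\aleph_0}=\kappa^+$;
\item[(B)] $\hm(c_{\min})=\kappa$ and $\hm(c_{\max})=2^{\aleph_0}=\kappa^+$.
\end{enumerate}
\end{thm}

In $L$ the hypotheses hold for every $\kappa$ of uncountable cofinality \cite{Jensen}, and adding $\kappa$ Cohen reals gives $\mathfrak d=2^{\aleph_0}=\kappa$. So each of the three patterns allowed by (\ref{zfc}) occurs:

\begin{corollary}\label{all}
Assume $V=L$. Let $\kappa,\mu,\theta$ be cardinals with $\cf(\kappa)>\aleph_0$. There is a ccc extension in which
\[\hm(c_{\min})=\kappa,\qquad\hm(c_{\max})=\mu,\qquad2^{\aleph_0}=\theta\]
if and only if $\kappa\le\mu\le\theta\le\kappa^+$.
\end{corollary}

The only case we do not decide is whether $\hm$ can have countable cofinality; see Section~\ref{last}.

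For a metric space $X$, let $\cov(\Lip(X))$ be the least size of a family of Lipschitz functions $X\to X$ whose graphs and reflected graphs cover $X^2$. The exact relation between $\cov(\Lip(\R))$ and $\hm$ is left open in \cite{GGK}.

\begin{thm}\label{lip}
$\cov(\Lip(\R))=\hm$.
\end{thm}

Thus in both models of Theorem~\ref{main} the plane is covered by $\kappa<2^{\aleph_0}$ Lipschitz functions.

\subsubsection{The method}
We make the continuum large first, and then cover the reals in a short iteration; this plan is modelled on \cite{AG}. Each step splits a set of reals into countably many homogeneous sets, using finite conditions and a color chosen in advance. Such \emph{preassignments of colors}, and the duplication argument in Claim~\ref{dup}, are due to Abraham, Rubin and Shelah \cite{AS,ARS}. Their proof of the ccc needs CH. Gilton and Neeman \cite{GN} reached $2^{\aleph_0}=\aleph_3$ for sets of size $\aleph_1$, using iterations built from isomorphic pieces with coherent overlaps.

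Here the sets have size $2^{\aleph_0}$, and CH fails from the first step on. Its role is taken by Lemma~\ref{box}. We place the coordinates of the iteration on trees that come from Todor\v{c}evi\'c's function $\rho$, and treat at the same step only reals that lie in disjoint cones. Such reals turn out to be independent over every closed set, with countably many exceptions. For (B) we use, as in \cite{GGK}, a finite Ramsey lemma of Alon.

\subsubsection{Structure of the paper}
Part~I collects the known facts and proves Theorem~\ref{lip}. Part~II describes the iteration and proves (A) in Section~\ref{secA} and (B) in Section~\ref{secB}. For forcing we follow \cite{Kunen}.

\bigskip
\begin{center}{\Large\sc Part I: Results in ZFC}\end{center}

\section{Pair-colorings and Lipschitz functions}

\subsection{Basic definitions and known facts}
For distinct $x,y\in\om^\om$ let $\Delta(x,y)$ be the least $n$ with $x(n)\ne y(n)$. The distance between $x$ and $y$ is $2^{-\Delta(x,y)}$. For $s\in2^{<\om}$ let $[s]$ be the set of extensions of $s$ in $2^\om$.

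A coloring $c:[X]^2\to2$ is \emph{continuous} if any two distinct points have disjoint neighborhoods $U,U'$ such that $c$ is constant on $U\times U'$. A set is \emph{$i$-homogeneous} if all its pairs have color $i$. Singletons are homogeneous in both colors. For continuous $c$, the closure of an $i$-homogeneous set is $i$-homogeneous.

The coloring $c_{\min}$ on $2^\om$ is the parity of $\Delta(x,y)$. The coloring $c_{\max}$ is defined on
\[Y:=\prod_{n<\om}(n+1),\]
which is homeomorphic to $2^\om$. With $n=\Delta(y,y')$, it gives color $1$ to $\{y,y'\}$ iff $y(n)$ and $y'(n)$ are adjacent in a fixed copy of the random graph on $\om$.

Points $y_1,\dots,y_m\in Y$ \emph{realize} a graph $\Gamma$ on $\{1,\dots,m\}$ if they are distinct and $c_{\max}(y_j,y_k)=1$ exactly for the edges $\{j,k\}$ of $\Gamma$. This is an open condition on $(y_1,\dots,y_m)$. Every finite graph is realized in every nonempty open subset of $Y$.

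Besides (\ref{zfc}) we need the following two facts.

\begin{fact}[{\cite[\S3.1]{GGK}}]\label{baire}
$\cov(\Lip(\om^\om))=\hm\le\cov(\Lip(\R))$.
\end{fact}

\begin{fact}[{Alon; see \cite[\S4.1]{GGK}}]\label{alon}
For every finite graph $\Gamma$ there is a finite graph $\Gamma^*$ such that every injection from the vertices of $\Gamma^*$ into $2^\om$ maps some induced copy of $\Gamma$ onto a $c_{\min}$-homogeneous set.
\end{fact}

\subsection{Covering $\R^2$ by Lipschitz functions}
The next lemma is an instance of the familiar fact that a uniformly porous set of reals is ultrametric up to a constant factor. Related decompositions of metric spaces are studied in \cite{G}.

\begin{lemma}\label{porous}
Let $H\su2^\om$ be closed and $c_{\min}$-homogeneous. Let $K\su[0,1]$ be the set of reals with a binary expansion in $H$. Then $K$ has a bi-Lipschitz embedding into $\om^\om$.
\end{lemma}

\begin{proof}
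The tree of $H$ splits only on levels of one parity. So every $s\in2^n$ has an extension $t\in2^{n+2}$ with $[t]\cap H=\emptyset$, and the interior of the dyadic interval of $t$ misses $K$.

For $x<y$ in $K$ let $d(x,y)$ be the largest length of a component of $[x,y]\sm K$. Since $[x,y]$ contains a dyadic interval of length at least $(y-x)/4$,
\[(y-x)/16\le d(x,y)\le y-x.\]
For $x<y<z$ in $K$ we have $d(x,z)=\max\{d(x,y),d(y,z)\}$, so $d$ is an ultrametric. For each $n$, number the finitely many classes of the equivalence relation $d(x,y)<2^{-n}$, and let $e(x)(n)$ be the number of the class of $x$. If $n=\Delta(e(x),e(y))$, then $2^{-n}\le d(x,y)<2^{-n+1}$. Hence $e$ is bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
By Lemma~\ref{porous} and integer translations, $\R$ is covered by $\hm$ sets $K$ with bi-Lipschitz embeddings $e_K:K\to\om^\om$. By Fact~\ref{baire}, $(\om^\om)^2$ is covered by a family $\mathcal F$ of $\hm$ Lipschitz functions. The partial functions $e_L^{-1}\circ f\circ e_K$, for $f\in\mathcal F$ and $K,L$ in the cover, are Lipschitz, and they cover $\R^2$. Every partial Lipschitz real function has a total Lipschitz extension. So $\cov(\Lip(\R))\le\hm$, and Fact~\ref{baire} gives the converse.
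\end{proof}

\bigskip
\begin{center}{\Large\sc Part II: Independence results}\end{center}
\medskip

From now on $\kappa$ is as in Theorem~\ref{main} and $\lambda:=\kappa^+$. Note that $\cf(\kappa)>\aleph_0$ and $\lambda^{\aleph_0}=\lambda$. We treat both parts of the theorem together for as long as possible. In case (A), $c$ is $c_{\max}$, transferred to $2^\om$ by a homeomorphism. In case (B), $c$ is $c_{\min}$.

A closed subset of $2^\om$, of $Y$, or of a finite product of these spaces is \emph{coded} by the real that lists the basic clopen boxes it misses. Closed sets and colorings are reinterpreted in larger models through their codes.

\section{Consistency of $\aleph_1<\hm<2^{\aleph_0}$}\label{secA}

\subsection{Trees on $\kappa^+$}
The principle $\square_\kappa$ is used only through the following result.

\begin{fact}[{Todor\v{c}evi\'c \cite[Chapter 7]{T}}]
If $\square_\kappa$ holds, there is $\rho:[\lambda]^2\to\kappa$ such that for all $\alpha<\beta<\gamma<\lambda$ and $\nu<\kappa$,
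\begin{gather*}
\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\},\\
|\{\delta<\beta:\rho(\delta,\beta)\le\nu\}|\le|\nu|+\aleph_0.
\end{gather*}
\end{fact}

Put $B_\nu(\beta):=\{\beta\}\cup\{\delta<\beta:\rho(\delta,\beta)\le\nu\}$. These sets have the following properties.
\begin{enumerate}
\item[(T1)] If $\gamma\in B_\nu(\beta)$, then $B_\nu(\gamma)=B_\nu(\beta)\cap(\gamma+1)$.
\item[(T2)] $B_\nu(\beta)$ increases with $\nu$, and each countable subset of $\beta+1$ is contained in $B_\nu(\beta)$ for all large $\nu<\kappa$.
\item[(T3)] $B_\nu(\beta)$ has order type less than $\kappa$.
\end{enumerate}
So for each $\nu$ there is a tree ordering of $\lambda$ in which $B_\nu(\beta)$ is the branch up to $\beta$.

\begin{defn}
For $0<\alpha\le\beta<\lambda$, let $\stem_\nu(\alpha,\beta)$ be the shortest initial segment of $B_\nu(\beta)$ whose supremum is at least $\alpha$. Its \emph{cone} is
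\[K_\nu(\alpha,\beta):=\{\gamma<\lambda:\stem_\nu(\alpha,\beta)\su B_\nu(\gamma)\}.\]
\end{defn}

\begin{lemma}\label{cones}
Let $K=K_\nu(\alpha,\beta)$. Then $\beta\in K$, and:
\begin{enumerate}
\item[a)] If $\gamma\in K$ and $\delta\notin K$, then $\sup(B_\nu(\gamma)\cap B_\nu(\delta))<\alpha$.
\item[b)] If $\beta<\alpha'\le\beta'$, and $\stem_\nu(\alpha,\beta)$ and $\stem_\nu(\alpha',\beta')$ have the same order type, then $K\cap K_\nu(\alpha',\beta')=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\in K$. By (T1), the stem and $B_\nu(\gamma)\cap B_\nu(\delta)$ are both initial segments of $B_\nu(\gamma)$. If $\delta\notin K$, the second is a proper initial segment of the first. This gives a).

If $\gamma$ were in both cones of b), the two stems would be initial segments of $B_\nu(\gamma)$ of the same order type, and hence equal. But their suprema differ.
\end{proof}

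\subsection{The iteration}
The iteration has length $\Xi:=\kappa\cdot\kappa$ (ordinal product). For $\nu<\kappa$, the stages $\xi$ with $\kappa\cdot\nu\le\xi<\kappa\cdot(\nu+1)$ form \emph{round} $\nu$. At stage $\xi$ we choose a club $E_\xi\su\lambda$, a color $i_\xi$, and a set $C_\xi$ of new coordinates, called a \emph{column}. The choices at stage $\xi$ presuppose that the forcing $\PP_\xi$ built so far is ccc. This is proved inductively in Lemma~\ref{ccc}.

\subsubsection{Conditions}
Let $I_0:=\lambda\times\om$ and $I_\xi:=I_0\cup\bigcup_{\eta<\xi}C_\eta$. Conditions in $\PP_\xi$ are finite partial functions from $I_\xi$ to $\om$, and $q\le p$ means $q\supseteq p$.

A \emph{nice name} $\dot x$ for an element of $2^\om$ is a sequence $(A_{n,0},A_{n,1})_{n<\om}$ of partitions of countable maximal antichains into two pieces. The conditions in $A_{n,j}$ force $\dot x(n)=j$. Let $\supp\dot x$ be the union of the domains of all these conditions. We say that $p$ \emph{reads} $s\in2^{<\om}$ from $\dot x$ if $p$ includes a member of $A_{n,s(n)}$ for each $n<|s|$.

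Every $w\in C_\eta$ will carry ordinals $\alpha_w\le\beta_w<\lambda$, a condition $e_w\in\PP_\eta$, and a nice $\PP_\eta$-name $\dot x_w$. The \emph{site} of $w$ is $\beta_w$, and the site of $(\alpha,n)\in I_0$ is $\alpha$. Distinct members of a column will have distinct sites. Thus every ordinal is the site of at most $\kappa$ coordinates.

\begin{defn}\label{forcing}
For $\xi\le\Xi$, $\PP_\xi$ consists of the finite partial functions $p:I_\xi\to\om$ such that for all $\eta<\xi$ and all $w,w'\in C_\eta\cap\dom p$:
\begin{enumerate}
\item $e_w\su p$;
\item if $w\ne w'$ and $p(w)=p(w')$, then $p$ reads incompatible sequences $s$ and $s'$ from $\dot x_w$ and $\dot x_{w'}$ such that $c$ has constant value $i_\eta$ on $[s]\times[s']$.
\end{enumerate}
\end{defn}

Let $\eta<\xi$ and $p\in\PP_\xi$. Then $p\rest I_\eta\in\PP_\eta$, and $p\cup q\in\PP_\xi$ whenever $q\in\PP_\eta$ extends $p\rest I_\eta$. So $\PP_\eta$ is a complete suborder of $\PP_\xi$, and at limit stages $\PP_\xi=\bigcup_{\eta<\xi}\PP_\eta$.

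We write $G_\xi$ for the generic filter on $\PP_\xi$, $g$ for its union, and $x_w$ for the value of $\dot x_w$. The forcing $\PP_0$ adds Cohen reals $g_\alpha\in Y$ for $\alpha<\lambda$, where $g_\alpha(n):=\min\{g(\alpha,n),n\}$.

By the continuity of $c$, $\PP_{\xi+1}$ embeds densely into $\PP_\xi*\dot\QQ_\xi$, where $\QQ_\xi$ is the following forcing of $V[G_\xi]$. Its conditions are the finite partial functions $q$ from $\{w\in C_\xi:e_w\in G_\xi\}$ to $\om$ such that
\[w\ne w'\ \wedge\ q(w)=q(w')\quad\Longrightarrow\quad x_w\ne x_{w'}\ \wedge\ c(x_w,x_{w'})=i_\xi.\]

\subsubsection{Clubs}
Let $W^\xi_\alpha$ be the set of reals of $V[G_\xi]$ that have a nice $\PP_\xi$-name $\dot x$ such that the sites of $\supp\dot x$ have supremum less than $\alpha$. These sets increase with $\xi$ and with $\alpha$. They have size at most $\kappa$, because $\kappa^{\aleph_0}=\kappa$.

At stage $\xi$ fix a large regular $\chi$ and a continuous increasing chain $(M_j)_{j<\lambda}$ of elementary submodels of $\mathcal H(\chi)$ of size $\kappa$. We require that $\kappa+1\su M_0$, and that $M_0$ contain $c$, $\PP_\xi$ and the sequence of earlier columns with their data. We also require that each $M_{j+1}$ be closed under countable sequences, and that the ordinals $M_j\cap\lambda$ increase strictly. Put
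\[E_\xi:=\{M_j\cap\lambda:0<j<\lambda\}\cap\bigcap_{\eta<\xi}E_\eta.\]
If $\alpha=M_j\cap\lambda\in E_\xi$, we write $M^\xi_\alpha$ for $M_j$.

A coordinate in $I_\xi$ belongs to $M_j$ iff its site does. Likewise, a nice name belongs to $M_j$ iff the supremum of its sites does, since only $\kappa$ nice names have sites below a given bound. Hence for $\alpha\in E_\xi$:
\begin{enumerate}
\item[(E1)] $W^\xi_\alpha=2^\om\cap M^\xi_\alpha[G_\xi]$.
\item[(E2)] Every $\gamma<\alpha$ belongs to a countably closed member $N\su M^\xi_\alpha$ of the chain.
\end{enumerate}
By (E1), the closed sets coded in $W^\xi_\alpha$ are closed under finite intersections, projections, and taking sections at points of $W^\xi_\alpha$.

\subsubsection{Good colors}

\begin{defn}\label{good}
Let $i<2$ and let $F\su Y\times2^\om$ be closed.
\begin{itemize}
\item In case (A), $F$ is \emph{$i$-small} if its projection to $2^\om$ is $(1-i)$-homogeneous.
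\item In case (B), a \emph{$(\Gamma,i)$-configuration} is a sequence $(y_1,x_1),\dots,(y_m,x_m)$ in which the $y_j$ realize $\Gamma$, and the $x_j$ are distinct and form an $i$-homogeneous set. The set $F$ is \emph{$i$-small} if, for some finite graph $\Gamma$, it contains no $(\Gamma,i)$-configuration.
\end{itemize}
A real $x$ is \emph{$i$-good at $(\xi,\alpha)$} if $(g_\alpha,x)$ lies in no $i$-small set coded in $W^\xi_\alpha$.
\end{defn}

Smallness is an arithmetic property of the code, and so it is absolute. Applying the definition to $F=Y\times H$ we obtain:
\begin{enumerate}
\item[(G)] If $\alpha\in E_\xi$ and $x$ is $i$-good at $(\xi,\alpha)$, then every closed $H\ni x$ coded in $W^\xi_\alpha$ contains a pair of color $i$. In case (B) it contains $i$-homogeneous sets of every finite size.
\end{enumerate}

\subsubsection{Columns}
Let $\zeta=\kappa\cdot\nu$ be the first stage of round $\nu$. A \emph{request} of this round is a tuple $(\alpha,\beta,\dot x,e,i)$ such that
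\begin{itemize}
\item $\alpha\in E_\zeta$ and $\alpha\le\beta<\min(E_\zeta\sm(\alpha+1))$;
\item $\dot x$ is a nice $\PP_\zeta$-name, $e\in\PP_\zeta$, and $i<2$;
\item the sites of all coordinates in $\supp\dot x\cup\dom e$ lie in $B_\nu(\beta)$.
\end{itemize}
For each $\alpha$ there are at most $\kappa$ requests. By (T3), we can therefore partition the requests into classes $\mathcal R_\xi$, indexed by the stages $\xi$ of round $\nu$, so that within $\mathcal R_\xi$ the ordinals $\alpha$ are distinct, the color $i$ has a constant value $i_\xi$, and the order type of $\stem_\nu(\alpha,\beta)$ is constant.

The column $C_\xi$ has one new coordinate $w$ for each $(\alpha,\beta,\dot x,e,i)\in\mathcal R_\xi$ such that
\[\alpha\in E_\xi\quad\text{and}\quad e\Vdash_{\PP_\xi}\text{``$\dot x$ is $i$-good at $(\xi,\alpha)$''}.\]
We put $(\alpha_w,\beta_w,\dot x_w,e_w):=(\alpha,\beta,\dot x,e)$ and $K_w:=K_\nu(\alpha,\beta)$. This completes the construction. By Lemma~\ref{cones}\,b):
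\begin{enumerate}
\item[(C)] If $w\ne w'$ are in $C_\xi$ and $\alpha_w\le\alpha_{w'}$, then $\beta_w<\alpha_{w'}$ and $K_w\cap K_{w'}=\emptyset$.
\end{enumerate}

\subsection{Copies of conditions}
Fix a stage $\xi$ in round $\nu$, and assume that $\PP_\xi$ is ccc.

Call $b\su I_\xi$ \emph{full} if $\supp\dot x_w\cup\dom e_w\su b$ for all $w\in b\sm I_0$. The \emph{hull} of a set of coordinates is its least full superset. Countable sets have countable hulls. By (T1), (T2) and the definition of a request:
\begin{enumerate}
\item[(H)] If $v\in I_\xi$ has site $\gamma$, then all sites of the hull of $\{v\}$ lie in $B_\nu(\gamma)$.
\end{enumerate}
If $p$ is a condition and $b$ is full, then $p\rest b$ is a condition.

An injection $\pi$ on a set of coordinates acts on finite functions by $\pi p:=p\circ\pi^{-1}$, and hence on nice names. A \emph{copy} of a countable full set $b$ is an injection $\pi:b\to I_\xi$ in $V$ that maps $b\cap I_0$ into $I_0$ and each $b\cap C_\eta$ into $C_\eta$, and satisfies
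\[e_{\pi(w)}=\pi e_w\quad\text{and}\quad\dot x_{\pi(w)}=\pi\dot x_w\qquad\text{for all }w\in b\sm I_0.\]
Copies need not respect sites. The range of a copy is full. Definition~\ref{forcing} mentions only data that copies preserve. So a finite function $p$ with domain in $b$ is a condition iff $\pi p$ is.

\begin{lemma}\label{copies}
Let $N$ be a countably closed member of the chain fixed at stage $\xi$. Let $b\in V$ be a countable full set, let $\dot x$ be a nice name with $\supp\dot x\su b$, and let $p\in G_\xi$ with $\dom p\su b$. Then there is a closed set $H\su2^\om$, coded in $N[G_\xi]$ and containing the value $x$ of $\dot x$, with the following property.

Whenever $[s]\cap H\ne\emptyset$ and $Z\su I_\xi$ is countable, there are a copy $\pi$ of $b$ and a condition $q\supseteq p$ with $\dom q\su b$ such that
\begin{enumerate}
\item $q$ reads $s$ from $\dot x$, and $\pi q\in G_\xi$;
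\item $\pi$ is the identity on $b\cap N$, and $\pi[b\sm N]\cap Z=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $V[G_\xi]$ let $T$ be the set of all $s\in2^{<\om}$ such that suitable $\pi$ and $q$ exist for every countable $Z$. This is a tree. Let $H$ be its set of branches.

We first check that $T\in N[G_\xi]$. In $V$, enumerate $b$ by natural numbers. Use the enumeration to record the column of each member of $b$, all the $e_w$ and $\dot x_w$, the condition $p$, the name $\dot x$, and the members of $b\cap N$ together with their positions. The record consists of a real and countably many elements of $N$, so it belongs to $N$. The enumerated copies of $b$ that fix $b\cap N$ form a set that is definable in $V$ from the record and the earlier columns, so this set is in $N$ too. The tree $T$ is definable from these objects and $G_\xi$.

Now suppose that $s\su x$ and $s\notin T$. By elementarity, some countable $Z\in N[G_\xi]$ witnesses this. Then $Z\su N[G_\xi]\cap V=N$. Take $q\in G_\xi$ that extends $p$ and reads $s$ from $\dot x$. The identity and $q\rest b$ satisfy (1) and (2), which is a contradiction. So $x\in H$.
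\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{box}
In $V[G_\xi]$ let $F\su(2^\om)^n$ be closed. There is a countable set $X\su C_\xi$ with the following property. If $w_1,\dots,w_n\in C_\xi\sm X$ are distinct and $(x_{w_1},\dots,x_{w_n})\in F$, then there are closed sets $H_k\ni x_{w_k}$, coded in $W^\xi_{\alpha_{w_k}}$, such that
\[H_1\times\dots\times H_n\su F.\]
\end{lemma}

\begin{proof}
Fix a nice name $\dot F$ for the code of $F$. Let $d$ be the hull of its support, and let $D$ be the set of sites of $d$. Put
\[X:=\{w\in C_\xi:D\cap K_w\ne\emptyset\ \text{ or }\ \sup(D\cap\alpha_w)=\alpha_w\}.\]
Both $D$ and its closure are countable, so $X$ is countable by (C).

Let $w_1,\dots,w_n$ be as in the statement, and write $\alpha_k$ and $K_k$ for $\alpha_{w_k}$ and $K_{w_k}$. Choose $p\in G_\xi$ that forces $(\dot x_{w_1},\dots,\dot x_{w_n})\in\dot F$. We split $p$ along the cones. For $1\le k\le n$ let $b_k$ be the hull of
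\[\supp\dot x_{w_k}\cup\{v\in\dom p:\text{the site of $v$ is in }K_k\}.\]
Let $b_0$ be the hull of the union of $d$ with the set of those $v\in\dom p$ whose site is in none of the $K_k$. Put $b:=b_0\cup\dots\cup b_n$ and $p_k:=p\rest b_k$. Then $p=p_0\cup\dots\cup p_n$.

\begin{claim}
For $1\le k\le n$, the sites of $b_k\cap\bigcup_{l\ne k}b_l$ have supremum less than $\alpha_k$.
\end{claim}

By (H), the sites of $b_k$ lie in finitely many sets $B_\nu(\gamma)$ with $\gamma\in K_k$. By (H) and (C), the sites of the other $b_l$ lie in the union of $D$ and finitely many sets $B_\nu(\delta)$ with $\delta\notin K_k$. Lemma~\ref{cones}\,a) bounds each $B_\nu(\gamma)\cap B_\nu(\delta)$ below $\alpha_k$. If $\delta\in D\cap B_\nu(\gamma)$, then $\delta\notin K_k$ and $\delta\in B_\nu(\gamma)\cap B_\nu(\delta)$, so $\delta<\alpha_k$. Finally, $\sup(D\cap\alpha_k)<\alpha_k$. This proves the claim.

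By the claim and (E2), there are countably closed members $N_k\su M^\xi_{\alpha_k}$ of the chain such that
\begin{equation}\label{overlap}
b_k\cap\bigcup_{l\ne k}b_l\su N_k\qquad(1\le k\le n).
\end{equation}
Let $H_k$ be given by Lemma~\ref{copies} for $N_k$, $b_k$, $\dot x_{w_k}$ and $p_k$. It contains $x_{w_k}$, and by (E1) it is coded in $W^\xi_{\alpha_k}$.

Suppose that $H_1\times\dots\times H_n\not\su F$. Then there is a box $U=[s_1]\times\dots\times[s_n]$, disjoint from $F$, such that each $[s_k]$ meets $H_k$. For $k=1,\dots,n$ in turn, choose $\pi_k$ and $q_k$ as in Lemma~\ref{copies} for $s_k$ and
\[Z:=b\cup\bigcup_{1\le l<k}\pi_l[b_l].\]
Put $\pi:=\id_{b_0}\cup\pi_1\cup\dots\cup\pi_n$. By (\ref{overlap}), these maps are the identity wherever their domains overlap, so $\pi$ is a function. It is injective by the choice of the sets $Z$. Since each $b_k$ is full, $\pi$ is a copy of $b$.

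Some $a\in G_\xi$ with $\dom a\su d$ forces that $U$ is disjoint from $\dot F$. Let $r\in G_\xi$ extend $a$, $p_0$ and all the $\pi_kq_k$, and put
\[r^*:=\pi^{-1}(r\rest\pi[b]).\]
Then $r^*$ is a condition. It extends every $q_k$, and it extends $a$ and $p_0$ because $\pi$ fixes $b_0$. In particular it extends $p$. So $r^*$ forces that $(\dot x_{w_1},\dots,\dot x_{w_n})$ lies both in $\dot F$ and in $U$, and also that these sets are disjoint. This is a contradiction.
\end{proof}

\subsection{The countable chain condition}
Call a family $(q_j)_{j\in J}$ in $\QQ_\xi$ \emph{uniform} if the following hold.
\begin{itemize}
\item The domains form a $\Delta$-system, and the $q_j$ agree on the root.
\item The rest of $\dom q_j$ is listed as $w^j_1,\dots,w^j_n$, where $n$ and the values $q_j(w^j_k)$ do not depend on $j$.
\item There are $s_1,\dots,s_n\in2^{<\om}$ with $s_k\su x_{w^j_k}$ for all $j$ and $k$. Moreover, if $k\ne l$ and $q_j(w^j_k)=q_j(w^j_l)$, then $s_k$ and $s_l$ are incompatible and $c$ has constant value $i_\xi$ on $[s_k]\times[s_l]$.
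\end{itemize}
By the continuity of $c$, a family that satisfies the first clause is a countable union of uniform families, however the non-root parts are listed. For a uniform family, the definition of $\QQ_\xi$ gives:
\begin{enumerate}
\item[(U)] Let $J_0\su J$ be finite. If, for each $k$, the reals $x_{w^j_k}$ ($j\in J_0$) are distinct and form an $i_\xi$-homogeneous set, then $\bigcup_{j\in J_0}q_j\in\QQ_\xi$.
\end{enumerate}

\begin{lemma}\label{ccc}
$\PP_\xi$ is ccc for every $\xi\le\Xi$.
\end{lemma}

\begin{proof}
We argue by induction. $\PP_0$ is Cohen forcing, and the direct limits of a finite support iteration preserve the ccc. So it remains to show that $\QQ_\xi$ is ccc in $V[G_\xi]$ when $\PP_\xi$ is ccc.

Every uncountable subset of $\QQ_\xi$ contains a uniform family $(q_j)_{j<\om_1}$ of distinct conditions. Let $F$ be the closure of the set of tuples $(x_{w^j_1},\dots,x_{w^j_n})$, and let $X$ be given by Lemma~\ref{box}. For some $j$, no $w^j_k$ is in $X$. Let $H_1,\dots,H_n$ be the closed sets obtained for this $j$.

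Since $e_{w^j_k}\in G_\xi$, the real $x_{w^j_k}$ is $i_\xi$-good at $(\xi,\alpha_{w^j_k})$. By (G), each $H_k$ contains a pair $\{y_k,y_k'\}$ of color $i_\xi$. Both $(y_1,\dots,y_n)$ and $(y'_1,\dots,y'_n)$ belong to $F$. Approximate them closely by the tuples of two members of the family. By continuity and (U), these two members are compatible.
\end{proof}

Let $\PP:=\PP_\Xi$ and $G:=G_\Xi$. As $\PP$ is ccc, has size $\lambda$, and adds $\lambda$ Cohen reals, $2^{\aleph_0}=\lambda$ in $V[G]$.

\subsection{Covering the reals}
Consider the following statement.
\begin{enumerate}
\item[$(\dagger)$] For all $\xi<\Xi$ and $\alpha\in E_\xi$, every real in $V[G_\xi]\sm W^\xi_\alpha$ is $0$-good or $1$-good at $(\xi,\alpha)$.
\end{enumerate}

\begin{lemma}\label{cover}
If $(\dagger)$ holds, then $\hm(c)\le\kappa$ in $V[G]$.
\end{lemma}

\begin{proof}
Let $E:=\bigcap_{\xi<\Xi}E_\xi$, which is a club, and let $W_\alpha:=\bigcup_{\xi<\Xi}W^\xi_\alpha$. Since $\cf(\Xi)>\aleph_0$, every real has a nice $\PP_\xi$-name for some $\xi<\Xi$, and so belongs to some $W_\alpha$. The sets
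\[L_{\xi,m}:=\{x_w:w\in C_\xi,\ g(w)=m\}\qquad(\xi<\Xi,\ m<\om)\]
are homogeneous, and there are $\kappa$ of them. As $|W_{\min E}|\le\kappa$, it suffices to show that they cover every real $x\notin W_{\min E}$.

The sequence of the $W_\alpha$ is increasing and continuous. So there are consecutive members $\alpha<\alpha'$ of $E$ with $x\in W_{\alpha'}\sm W_\alpha$. Put $\gamma_\xi:=\min(E_\xi\sm(\alpha+1))$. These ordinals are nondecreasing in $\xi$ and at most $\alpha'$. Their supremum lies in every $E_\xi$, so it equals $\alpha'$. Hence $x$ has a nice name $\dot x$ whose sites are bounded below $\gamma_\xi$ for all large $\xi$.

By $(\dagger)$, for every large $\xi$ the real $x$ is good in some color at $(\xi,\alpha)$. Goodness becomes harder as $\xi$ grows, so a single color $i$ works for all large $\xi$. In $V$, the Boolean values
\[\|\,\dot x\text{ is not $i$-good at }(\xi,\alpha)\,\|\]
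increase with $\xi$ in the completion of $\PP$. They are eventually constant, since $\PP$ is ccc and $\cf(\Xi)>\aleph_0$.

Fix $\eta$ so large that all of this holds from $\eta$ on. The model $M^\eta_{\gamma_\eta}$ contains $\dot x$ and $\alpha$. So it contains a countable maximal antichain of $\PP_\eta$ that decides whether $\dot x$ is $i$-good at $(\eta,\alpha)$. Let $e$ be the member of this antichain in $G$. Then $e\in M^\eta_{\gamma_\eta}$, and $e$ forces that $\dot x$ is $i$-good at $(\xi,\alpha)$ for every $\xi\ge\eta$.

Choose $\beta$ with $\alpha\le\beta<\gamma_\eta$ that bounds the sites of $\supp\dot x\cup\dom e$. By (T2) there is $\nu$ such that $\kappa\cdot\nu\ge\eta$ and these sites lie in $B_\nu(\beta)$. Since $\beta<\gamma_{\kappa\cdot\nu}$, the tuple $(\alpha,\beta,\dot x,e,i)$ is a request of round $\nu$. It lies in some $\mathcal R_\xi$, and by the choice of $e$ it receives a coordinate $w\in C_\xi$.

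Any condition that extends $e$ and is undefined at $w$ can be extended by giving $w$ an unused value. Since $e\in G$, it follows that $w\in\dom g$. So $x\in L_{\xi,g(w)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(A)]
We verify $(\dagger)$. Suppose that $x\in V[G_\xi]$ is good in neither color at $(\xi,\alpha)$. Then $x$ lies in a $0$-homogeneous closed set and in a $1$-homogeneous closed set, both coded in $W^\xi_\alpha$. Two such sets have at most one common point. So $x\in M^\xi_\alpha[G_\xi]$, and $x\in W^\xi_\alpha$ by (E1).

By Lemma~\ref{cover}, $\hm(c_{\max})\le\kappa$ in $V[G]$. Since $2^{\aleph_0}=\kappa^+$, (\ref{zfc}) gives $\hm(c_{\min})=\hm(c_{\max})=\kappa$.
\end{proof}

\section{Consistency of $\aleph_1<\hm(c_{\min})<\hm(c_{\max})$}\label{secB}

We now work in case (B), so $c=c_{\min}$. The Cohen reals $g_\alpha$ will witness that $\hm(c_{\max})$ is large.

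\subsection{Keeping $\hm(c_{\max})$ large}
For $\xi\le\Xi$ consider the statement:
\begin{enumerate}
\item[$(*)_\xi$] In $V[G_\xi]$, for every stationary $S\su\lambda$, every finite graph is realized in $\{g_\alpha:\alpha\in S\}$.
\end{enumerate}

\begin{lemma}\label{rich}
Assume $(*)_\xi$ and let $\alpha\in E_\xi$. If $H\su Y$ is closed, is coded in $W^\xi_\alpha$, and contains $g_\alpha$, then every finite graph is realized in $H$.
\end{lemma}

\begin{proof}
The set $\{\beta<\lambda:g_\beta\in H\}$ belongs to $M^\xi_\alpha[G_\xi]$ and contains $\alpha=M^\xi_\alpha[G_\xi]\cap\lambda$. So it is stationary.
\end{proof}

\begin{lemma}\label{star}
$(*)_\xi$ holds for all $\xi\le\Xi$.
\end{lemma}

\begin{proof}
We argue by induction on $\xi$. A subset of $Y$ in which some finite graph is not realized has nowhere dense closure. In $V[G_0]$ such a set contains only countably many of the Cohen reals $g_\alpha$. This gives $(*)_0$.

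Let $\xi$ be a limit, and let $S\in V[G_\xi]$ be stationary, with name $\dot S$. For $\eta<\xi$ let $S_\eta\in V[G_\eta]$ be the set of all $\alpha$ that some member of $G_\eta$ forces into $\dot S$. Then $S$ is the union of the $S_\eta$. Since $|\xi|\le\kappa$, one of them is stationary, and $(*)_\eta$ applies to it.

For the successor step, assume $(*)_\xi$ and work in $V[G_\xi]$. Let $q\in\QQ_\xi$ force that $\dot S$ is stationary, and let $\Gamma$ be a graph on $\{1,\dots,m\}$. There are a stationary set $S'\su E_\xi$ and conditions $q_\alpha\le q$, for $\alpha\in S'$, such that $q_\alpha\Vdash\alpha\in\dot S$.

By Fodor's lemma we may assume that the restriction of $q_\alpha$ to $\{w:\alpha_w<\alpha\}$ does not depend on $\alpha$. Intersecting with a club, we may assume that $\alpha_w<\alpha'$ whenever $w\in\dom q_\alpha$ and $\alpha<\alpha'$ are in $S'$. The domains now form a $\Delta$-system. List the non-root coordinates of $q_\alpha$ as $w^\alpha_1,\dots,w^\alpha_n$ in increasing order of $\alpha_w$, and shrink $S'$ to a stationary set on which the family is uniform. Let
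\[z^\alpha:=(g_\alpha,x_{w^\alpha_1},\dots,x_{w^\alpha_n}),\]
and let $F\su Y\times(2^\om)^n$ be the closure of $\{z^\alpha:\alpha\in S'\}$.

Fix $\alpha\in S'$ so large that $F$ is coded in $W^\xi_\alpha$. Write $z^\alpha=(z_0,\dots,z_n)$ and $\alpha_k:=\alpha_{w^\alpha_k}$. Then $\alpha\le\alpha_1<\dots<\alpha_n$, and $z_k$ is $i_\xi$-good at $(\xi,\alpha_k)$ for $k\ge1$.

\begin{claim}\label{dup}
Let $0\le k\le n$. Let $F'\su Y\times(2^\om)^k$ be closed, be coded in $W^\xi_\alpha$, and contain $(z_0,\dots,z_k)$. Then $F'$ contains $m$ points whose $Y$-coordinates realize $\Gamma$ and whose $l$-th coordinates, for each $1\le l\le k$, are distinct and form an $i_\xi$-homogeneous set.
\end{claim}

We use induction on $k$. For $k=0$ this is Lemma~\ref{rich}. If $k=1$ and $\alpha_1=\alpha$, it holds because $z_1$ is $i_\xi$-good at $(\xi,\alpha)$.

In all other cases $\alpha_k>\alpha$. By (C), the reals $z_0,\dots,z_{k-1}$ have names whose sites are bounded below $\alpha_k$. So the section of $F'$ at $(z_0,\dots,z_{k-1})$ is coded in $W^\xi_{\alpha_k}$, and it contains $z_k$. By (G), it meets pairwise disjoint clopen sets $U_1,\dots,U_m$ such that $c$ has constant value $i_\xi$ on $U_j\times U_{j'}$ for $j\ne j'$.

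Let $F''$ be the set of all $y\in Y\times(2^\om)^{k-1}$ such that the section of $F'$ at $y$ meets every $U_j$. By compactness $F''$ is closed. It is coded in $W^\xi_\alpha$ and contains $(z_0,\dots,z_{k-1})$. Take $m$ points of $F''$ by the induction hypothesis, and extend the $j$-th of them to a point of $F'$ with last coordinate in $U_j$. This proves the claim.

Apply the claim to $F$. Its conclusion is an open condition on the $m$ points, so they can be taken of the form $z^{\delta_1},\dots,z^{\delta_m}$ with $\delta_j\in S'$. By (U), $q_{\delta_1}\cup\dots\cup q_{\delta_m}$ is a condition. It extends $q$ and forces that $\Gamma$ is realized in $\{g_\delta:\delta\in\dot S\}$. This proves $(*)_{\xi+1}$.
\end{proof}

\subsection{Keeping $\hm(c_{\min})$ small}

\begin{lemma}\label{daggerB}
$(\dagger)$ holds in case (B).
\end{lemma}

\begin{proof}
Let $\alpha\in E_\xi$ and $x\in V[G_\xi]\sm W^\xi_\alpha$, and suppose that $x$ is good in neither color. For $i<2$ there are then a finite graph $\Gamma_i$ and a closed set $F_i\ni(g_\alpha,x)$, coded in $W^\xi_\alpha$, that contains no $(\Gamma_i,i)$-configuration. Let $F:=F_0\cap F_1$. Let $\Gamma$ be the disjoint union of $\Gamma_0$ and $\Gamma_1$, and take $\Gamma^*$ from Fact~\ref{alon}.

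Remove from $F$ all basic clopen sets $U$ for which the projection of $F\cap U$ to $2^\om$ is finite. Call the remainder $F'$; it is closed and coded in $W^\xi_\alpha$. Each of those finite projections is a subset of $M^\xi_\alpha[G_\xi]$, and so omits $x$. Hence $(g_\alpha,x)\in F'$.

By Lemmas~\ref{rich} and~\ref{star}, applied to the projection of $F'$ to $Y$, there are points $(y_j,x_j)\in F'$ such that the $y_j$ realize $\Gamma^*$. Every neighborhood of a point of $F'$ contains points of $F$ with infinitely many different second coordinates. So by moving the points slightly within $F$ we can make the $x_j$ distinct, while the $y_j$ still realize $\Gamma^*$.

Fact~\ref{alon} now yields a $(\Gamma,i)$-configuration in $F$ for some $i<2$. It contains a $(\Gamma_i,i)$-configuration, contrary to $F\su F_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(B)]
In $V[G]$ we have $2^{\aleph_0}=\kappa^+$. Lemmas~\ref{cover} and~\ref{daggerB} give $\hm(c_{\min})\le\kappa$, and equality follows from (\ref{zfc}).

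If $Y$ were covered by $\kappa$ many $c_{\max}$-homogeneous sets, one of them would contain $g_\alpha$ for stationarily many $\alpha$. By $(*)_\Xi$ that set would contain pairs of both colors. So $\hm(c_{\max})=\kappa^+$.
\end{proof}

\section{Concluding remarks and open problems}\label{last}

By Corollary~\ref{all}, the inequalities (\ref{zfc}) are the only restrictions on the three cardinals $\hm(c_{\min})$, $\hm(c_{\max})$ and $2^{\aleph_0}$ when the first has uncountable cofinality. In particular, they are the only restrictions when the continuum is below $\aleph_\om$.

We have not been able to settle the remaining case. Uncountable cofinality is essential to our construction: it is used in (T2), to put the support of a name on a single branch, and again in counting names. Since $\mathfrak d$ and $2^{\aleph_0}$ have uncountable cofinality, (\ref{zfc}) shows that a model in which $\hm$ has countable cofinality must satisfy $\mathfrak d<\hm<2^{\aleph_0}=\hm^+$.

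\begin{problem}
Is $\hm=\aleph_\om$ consistent?
\end{problem}

The square principle costs nothing in consistency strength, but we do not know whether the forcing theorem needs it.

\begin{problem}
Does Theorem~\ref{main} hold for every infinite $\kappa$ with $\kappa^{\aleph_0}=\kappa$, without assuming $\square_\kappa$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AG} U. Abraham and S. Geschke, \emph{Covering $\R^{n+1}$ by graphs of $n$-ary functions and long linear orderings of Turing degrees}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3367--3377.

\bibitem{ARS} U. Abraham, M. Rubin and S. Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic \textbf{29} (1985), 123--206.

\bibitem{AS} U. Abraham and S. Shelah, \emph{Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic}, Israel J. Math. \textbf{38} (1981), 161--176.

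\bibitem{CP} K. Ciesielski and J. Pawlikowski, \emph{Small coverings with smooth functions under the Covering Property Axiom}, Canad. J. Math. \textbf{57} (2005), 471--493.

\bibitem{G} S. Geschke, \emph{Low-distortion embeddings of infinite metric spaces into the real line}, Ann. Pure Appl. Logic \textbf{157} (2009), 148--160.

\bibitem{GGK} S. Geschke, M. Goldstern and M. Kojman, \emph{Continuous Ramsey theory on Polish spaces and covering the plane by functions}, J. Math. Log. \textbf{4} (2004), 109--145. Section numbers refer to the May 2002 version, arXiv:math/0205331.

\bibitem{GKKS} S. Geschke, M. Kojman, W. Kubi\'s and R. Schipperus, \emph{Convex decompositions in the plane and continuous pair colorings of the irrationals}, Israel J. Math. \textbf{131} (2002), 285--317.

\bibitem{GN} T. Gilton and I. Neeman, \emph{Abraham--Rubin--Shelah open colorings and a large continuum}, arXiv:1904.10516.

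\bibitem{Jensen} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{T} S. Todor\v{c}evi\'c, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
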